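\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fRS}{f_{\mathrm{RS}}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{Replica bound for Ising spin glass models beyond one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama and Ohzeki proved that the replica symmetric (RS) cavity formula is a lower bound on the quenched free energy of the spin glass chain and of the two-leg ladder.
We prove this bound on the hypercubic lattice in every dimension, and more generally on regular lattices whose shortest loops have even length, in three situations: at all temperatures in a sufficiently wide random field, at all temperatures in a sufficiently strong uniform field, and at high temperature for all field distributions at once.
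In each case the inequality is strict.
The parity condition cannot be dropped: on the triangular lattice, a strong uniform field reverses the inequality at any temperature.
For the chain and the ladder, we show that the bound is an equality.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Most of what is known about spin glasses comes from mean-field models, which can be solved by the replica and cavity methods~\cite{MM,MP}.
The interpolation method~\cite{GT,Guerra} turned these solutions into rigorous lower bounds on the free energy.
For diluted models, such bounds are due to Franz and Leone and their successors~\cite{FL,FLT,PT}, and matching upper bounds have recently been proved for a large class of models~\cite{OAI,Panchenko}.
These arguments average over the graph and do not apply to a fixed lattice.

Rigorous links between lattice models and mean-field theory mainly concern a diverging number of neighbors.
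This is the case for the Kac limit~\cite{FT} and for the limit of large dimension, where the Edwards--Anderson free energy approaches that of the Sherrington--Kirkpatrick model (see Ref.~\cite{MMP} and references therein).
For Gaussian disorder with a transitive symmetry, the concavity of $\E[\log Z]$ in the covariance~\cite{CHI} gives another comparison with fully connected models.
These results do not concern the RS cavity formula at the actual coordination number of the lattice.

Okuyama and Ohzeki~\cite{OO} showed that this formula is a lower bound for the chain and for the two-leg ladder.
Their interpolation replaces each bond by a pair of cavity fields with a given probability.
Their proof uses the fact that one missing bond disconnects the two ends of a chain, so it is confined to one dimension.
They also asked for the converse bound on the ladder; for the chain, equality was known~\cite{LMR}.
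For ferromagnets, the Bethe approximation is a one-sided bound on every graph~\cite{Ruozzi}, but that result depends on the absence of frustration.

In the present study, we extend the bound of Ref.~\cite{OO} to hypercubic lattices of any dimension, for the fields and temperatures listed in the abstract.
We keep their interpolation and expand it by inclusion--exclusion over sets of bonds, as in linked-cluster series~\cite{SY}.
The cavity equation removes every set with a free end, so the shortest loops give the first correction.
The idea of correcting the cavity formula by loops is well known~\cite{MR,CC,Altieri}.
The closest work is Ref.~\cite{LMPRR}, where the free-energy shift of a loop in a random regular graph was derived by the replica and cavity methods.
What we add is a determination of the sign of this shift and a rigorous bound on all other contributions on a fixed lattice.
The bound is uniform in the field at high temperature and uniform in the temperature as the latter tends to zero.
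The sign turns out to depend on the parity of the loop, so that the replica bound is false on some lattices.

Section II defines the models and states the results, and Sec.~III proves them.
Section IV discusses their scope.
Appendix A computes the high-temperature weight of a loop.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and results}
\subsection{Regular lattices}

Let $G=(V,E)$ be a finite simple graph in which every site has $z\ge2$ neighbors.
Let $g$ be the length of its shortest loops, and assume that every site lies on a loop of this length.
The number $\nu$ of such loops per site then satisfies $1/g\le\nu\le z^g$.
The main example is the periodic hypercubic lattice of dimension $d\ge2$ and side at least $5$, for which
\[
z=2d,\qquad g=4,\qquad \nu=d(d-1)/2 .
\]
The honeycomb lattice has $g=6$, and the triangular lattice has $g=3$.

The Hamiltonian and the quenched free energy are
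\begin{equation}
\mathcal{H}_G=-\sum_{ij\in E}J_{ij}\sigma_i\sigma_j-\sum_{i\in V}H_i\sigma_i,
\qquad
f_G=-\frac{1}{\beta|V|}\E\Bigl[\log\sum_\sigma e^{-\beta\mathcal{H}_G}\Bigr],
\end{equation}
where $\sigma_i=\pm1$ and all couplings and fields are independent.
The $J_{ij}$ are copies of a symmetric random variable $J$, not identically zero, with $\E[e^{a|J|}]<\infty$ for all $a$.
This includes the $\pm J$ and Gaussian models.
The $H_i$ are copies of a random variable $H$ with $\E|H|<\infty$, which may be constant.

Put $K=\beta J$, $h=\beta H$, and
\begin{equation}
u(K,y)=\artanh(\tanh K\tanh y),\qquad\text{so that}\quad |u(K,y)|\le|K| .
\end{equation}
The RS cavity equation and the RS cavity formula~\cite{MP} are
\begin{align}
y&\stackrel{d}{=}h+\sum_{k=1}^{z-1}u(K_k,y_k),\label{cavity}\\
-\beta\fRS&=\E\Bigl[\log2\cosh\Bigl(h+\sum_{k=1}^{z}u(K_k,y_k)\Bigr)\Bigr]+\frac z2\,c,\label{RS}\\
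c&=\E\bigl[\log\cosh K-2\log\cosh u-\log(1+\tanh u\tanh y')\bigr].\label{c}
\end{align}
Here $u=u(K,y)$, and $K_k$, $y_k$, $y'$ are independent copies of $K$ and $y$.
The bound $|u|\le|K|$ and Schauder's theorem show that Eq.~(\ref{cavity}) has a solution.
Our results hold for every solution.
For $z=2$, Eq.~(\ref{RS}) reduces to the chain formula of Ref.~\cite{OO}.

Our main result is the following.

\begin{theorem}\label{th1}
Let $g$ be even. Then
\begin{equation}
\fRS<f_G\label{bound}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $\beta\le\beta_0$, and the distribution of $H$ is arbitrary.
\item[(b)] $\beta$ is arbitrary, and $H=\Gamma X$ with $\Gamma\ge\Gamma_0$, where $X$ has a bounded density $\rho$ that is continuous and positive at $0$.
\item[(c)] $\beta$ is arbitrary, and the field is uniform with $H\ge H_0(\beta)$. If $J$ is bounded, $H_0$ can be chosen independently of $\beta$.
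\end{itemize}
The constants $\beta_0>0$ and $\Gamma_0$ and the function $H_0$ depend only on $z$, $g$, and the distribution of $J$, and $\Gamma_0$ also on $\rho$.
The gap $f_G-\fRS$ is bounded below by a positive number independent of $|V|$.
In particular, Eq.~(\ref{bound}) holds in the thermodynamic limit on $\mathbb{Z}^d$ for every $d\ge2$.
\end{theorem}

For odd $g$, the answer depends on the field.

\begin{theorem}\label{th2}
Let $g$ be odd and let the field be uniform. Then
\begin{equation}
f_G<\fRS
\end{equation}
if $\beta\le\beta_0$ and $\sinh\beta H\ge1$, and also for arbitrary $\beta$ if $H\ge H_0(\beta)$.
The gap is again bounded below independently of $|V|$.
If instead $H$ is a centered Gaussian variable, parts (a) and (b) of Theorem~\ref{th1} remain true for odd $g$.
\end{theorem}

Both theorems follow from the next one, which estimates the gap.
Throughout, $C$ denotes constants that depend only on $z$, $g$, and the distribution of $J$.
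In the setting of part (ii), they may also depend on $\rho$ and $\beta_1$.

\begin{theorem}\label{th3}
The following statements hold for every $g\ge3$.

(i) Put $S_k=\E[\sech^{2k}h]$, $\lambda=3S_2-2S_1$, and
\begin{equation}
\Psi_g=\frac32S_2^{\,g}+\Bigl(\frac g2-1\Bigr)\lambda^g-\frac g2S_1^2\lambda^{g-1}.\label{Psi}
\end{equation}
For $\beta\le1$ and any field distribution,
\begin{equation}
\bigl|\beta(f_G-\fRS)-\nu\,(\beta^2\E[J^2])^g\,\Psi_g\bigr|\le C\beta^{2g+2}S_1^{\,g}.\label{gap1}
\end{equation}

(ii) Take an open chain of $g$ bonds with fields $x_1,\dots,x_{g-1}$ on its inner spins.
Let $J_\eff$ be the coupling between the two end spins obtained by summing over the inner spins, and put
$I(\beta)=\int_{\mathbb{R}^{g-1}}\E[J_\eff^2]\,dx$.
For every $\beta_1>0$, we have $\inf_{\beta\ge\beta_1}I(\beta)>0$.
If $H=\Gamma X$ as in Theorem~\ref{th1}(b), then, as $\Gamma\to\infty$,
\begin{equation}
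f_G-\fRS=2\nu I(\beta)\Bigl(\frac{\rho(0)}{\Gamma}\Bigr)^g+o(\Gamma^{-g}),\label{gap2}
\end{equation}
uniformly in $\beta\ge\beta_1$ and in $|V|$.

(iii) For a uniform field $H>0$, put $s=e^{-2\beta H}$. Then
\begin{equation}
(-1)^g\beta(f_G-\fRS)\ge\frac\nu2\Bigl(8\beta^2\E[J^2]\,e^{-2z\beta\E|J|}\,s\Bigr)^g-C(\beta)\,s^{g+1}.\label{gap3}
\end{equation}
Here $C(\beta)$ is finite and independent of $H$ and $|V|$, and $C(\beta)\le Ce^{C\beta}$ if $J$ is bounded.
\end{theorem}

The proof has two parts.
First, we show that the gap equals the contribution of the shortest loops, up to a smaller error (see Eq.~(\ref{reduction})).
Then we evaluate this contribution in the three cases.
In case (ii), integration over the field on one site turns it into an exact square (see Eq.~(\ref{square})), which gives its sign at every temperature.

\subsection{Chain and two-leg ladder}

The chain is the periodic model with $z=2$ and $N$ sites.
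The ladder of Ref.~\cite{OO} consists of two periodic chains of length $N$ in zero field, with couplings distributed as $J^{(1)}$ and $J^{(2)}$, joined by rungs with couplings distributed as $L$.
Its free energy is normalized per rung.
With $K^{(a)}=\beta J^{(a)}$, the cavity formulas are
\begin{align}
-\beta\fRS^{\mathrm{chain}}&=\E\Bigl[\log\frac{2\cosh K\cosh(h+u)}{\cosh u}\Bigr],\label{chain}\\
-\beta\fRS^{\mathrm{ladder}}&=\E\Bigl[\log\frac{4\cosh K^{(1)}\cosh K^{(2)}\cosh(\beta L+u)}{\cosh u}\Bigr].\label{ladder}
\end{align}
In Eq.~(\ref{chain}), $u\stackrel{d}{=}u(K,h+u')$.
In Eq.~(\ref{ladder}), $\tanh u\stackrel{d}{=}\tanh K^{(1)}\tanh K^{(2)}\tanh(\beta L+u')$.
In both, $u'$ is an independent copy of $u$.

\begin{theorem}\label{th4}
Assume only that the couplings and fields have finite first moments.
For the chain and the ladder, the quenched free energy equals the RS cavity formula up to $O(1/N)$ at every temperature.
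\end{theorem}

This gives the converse bound asked for in Ref.~\cite{OO}.
The proof uses only standard transfer-matrix steps, and the chain case is known~\cite{LMR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof}
\subsection{Proof of Theorems 1 and 2}

We assume Theorem~\ref{th3} and first show that
\begin{equation}
\Psi_g\ge(S_1/2)^g\qquad\text{if $g$ is even or $\lambda\ge0$}.\label{Psipos}
\end{equation}
Note that $0<S_1^2\le S_2\le S_1$, and hence $\lambda\le S_2$.
If $\lambda\ge0$, Young's inequality $gS_1^2\lambda^{g-1}\le S_1^{2g}+(g-1)\lambda^g$ gives
\[
\Psi_g\ge\tfrac32S_2^{\,g}-\tfrac12\lambda^g-\tfrac12S_1^{2g}\ge\tfrac12S_2^{\,g}\ge\tfrac12(2S_1/3)^g\ge(S_1/2)^g .
\]
If $\lambda<0$ and $g$ is even, all three terms in Eq.~(\ref{Psi}) are nonnegative and $\Psi_g\ge S_2^{\,g}+|\lambda|^g$.
Since $3S_2+|\lambda|=2S_1$, one of $S_2$ and $|\lambda|$ is at least $S_1/2$.
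This proves Eq.~(\ref{Psipos}).

Equations (\ref{gap1}) and (\ref{Psipos}) give Theorem~\ref{th1}(a).
Part (b) follows from (a) for $\beta\le\beta_0$, and from Eq.~(\ref{gap2}) with $\beta_1=\beta_0$ otherwise.
For fixed $\beta$, the right-hand side of Eq.~(\ref{gap3}) is positive when $s$ is small, which gives (c).
If $J$ is bounded and $\beta\ge\beta_0$, it suffices that $s\le e^{-C\beta}$, and this is a condition on $H$ alone.
The range $\beta\le\beta_0$ is covered by (a).

Now let $g$ be odd.
For a uniform field, $S_2=S_1^2$, and
\[
\Psi_g=S_1^{\,g}\Bigl\{\tfrac32S_1^{\,g}-(2-3S_1)^{g-1}\bigl[g-2-(g-3)S_1\bigr]\Bigr\}.
\]
If $\sinh\beta H\ge1$, then $S_1\le\frac12\le2-3S_1$, and the square bracket is at least $1$.
Hence $\Psi_g\le-2^{-g-1}S_1^{\,g}$.
The reversed inequality follows from Eq.~(\ref{gap1}), after decreasing $\beta_0$ if necessary.
For arbitrary $\beta$ and large $H$, it follows from Eq.~(\ref{gap3}).

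Finally, for centered Gaussian $h$, integration by parts gives
\[
\lambda=-\tfrac12\E[(\sech^2)''(h)]=\frac{\E[h\tanh h\sech^2h]}{\E[h^2]}\ge0 .
\]
Thus Eq.~(\ref{Psipos}) applies, and the proofs of (a) and (b) are unchanged.

\subsection{Proof of Theorem 3: reduction to the shortest loops}

\subsubsection{Interpolation}

For each orientation $i\to j$ of each bond, take independent copies $K_{i\to j}$ and $y_{i\to j}$ of $K$ and $y$, and put $u_{i\to j}=u(K_{i\to j},y_{i\to j})$.
We realize $y_{i\to j}$ as the right-hand side of Eq.~(\ref{cavity}), so that it contains its own copy of $h$.
For a set $A\subset E$ of kept bonds, define
\begin{align}
Z_A&=\sum_\sigma\exp\Bigl[\sum_{ij\in A}K_{ij}\sigma_i\sigma_j+\sum_{ij\notin A}(u_{i\to j}\sigma_j+u_{j\to i}\sigma_i)+\sum_ih_i\sigma_i\Bigr],\\
\Phi(A)&=\E[\log Z_A]+c\,|E\setminus A| .
\end{align}
Bonds outside $A$ are called cut.
This is the interpolation of Ref.~\cite{OO} with the Bernoulli variables held fixed.
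Its end points are
\[
\Phi(E)=-\beta|V|f_G,\qquad\Phi(\emptyset)=-\beta|V|\fRS .
\]
Define weights by
\begin{equation}
w(F)=\sum_{A\subset F}(-1)^{|F\setminus A|}\Phi(A),\qquad\text{so that}\quad\Phi(A)=\sum_{F\subset A}w(F).\label{mobius}
\end{equation}

\begin{lemma}\label{leaf}
If some site meets exactly one bond of $F$, then $w(F)=0$.
\end{lemma}
\begin{proof}
Let $j$ be the site, let $e=ij$ be the bond, and let $A\subset F\setminus\{e\}$.
It suffices to prove $\Phi(A\cup\{e\})=\Phi(A)$.
By Eq.~(\ref{cavity}), the field $y=h_j+\sum_{k\ne i}u_{k\to j}$, summed over the other neighbors of $j$, has the cavity distribution.
Summing over $\sigma_j$ in $Z_{A\cup\{e\}}$ gives
\begin{equation}
2\cosh(y+K_{ij}\sigma_i)=\frac{2\cosh y\cosh K_{ij}}{\cosh u}\,e^{u\sigma_i},\qquad u=u(K_{ij},y).\label{decimate}
\end{equation}
The same sum in $Z_A$ gives
\[
2\cosh y\cosh u_{i\to j}\,(1+\tanh y\tanh u_{i\to j})\,e^{u_{j\to i}\sigma_i}.
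\]
The fields $u$ and $u_{j\to i}$ have the same distribution and are independent of the rest of the system.
The expected logarithms of the prefactors differ by exactly $c$.
\end{proof}

Call a nonempty set $F$ closed if it has no such site, and let $n(F)$ be its number of sites.
A closed set contains a loop, so $|F|\ge n(F)\ge g$.
Moreover, $n(F)=g$ only if $F$ is a loop of length $g$, because such a loop has no chord.
All these loops have the same weight, which we denote by $w_g$.

We measure all errors by
\begin{equation}
\varepsilon(m,n)=\E\bigl[\kappa_0^m\,\omega(\kappa_0)^n\bigr],\qquad
\omega(r)=\E\bigl[\min\{1,e^{2r-2|h|}\}\bigr].\label{eps}
\end{equation}
Here $\kappa_0$ is a sum of $N_0$ independent copies of $|K|$.
The integer $N_0$ depends only on $z$ and $g$, and it exceeds the number of couplings appearing in any single estimate below.
The function $\omega$ is nondecreasing and at most $1$.

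\subsubsection{Size of one weight}

Fix a closed set $F$ whose size is bounded in terms of $z$ and $g$.
In Eq.~(\ref{mobius}), a site $i$ of $F$ feels the $A$-independent field
\[
b_i=h_i+\sum_{j:\,ij\in E\setminus F}u_{j\to i}.
\]
For each oriented bond of $F$, introduce an extra spin $\tau_{i\to j}$ in the field $y_{i\to j}$.
When the bond is cut, couple this spin to $\sigma_j$ by $K_{i\to j}$.
Summing over it gives back $u_{i\to j}\sigma_j$, up to a constant.

Since $|F|\ge2$, a term that depends on $A$ only through the state of one bond cancels in the alternating sum.
Moreover, each triple $(K_{ij},K_{i\to j},K_{j\to i})$ is invariant in distribution under permutations and sign changes.
By reversing spins, we may therefore replace all fields $b_i$ and $y_{i\to j}$ by their absolute values.

Label the spins $\sigma_i$ and $\tau_{i\to j}$ by $\alpha$, and put $\zeta_i=e^{-2|b_i|}$ and $\zeta_{i\to j}=e^{-2|y_{i\to j}|}$.
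Define
\begin{align}
Y_A&=\sum_{\sigma,\tau}\ \prod_{\alpha\,\text{down}}\zeta_\alpha\;
\exp\Bigl[t\sum_{ij\in A}K_{ij}\sigma_i\sigma_j
+t\sum_{ij\in F\setminus A}(K_{i\to j}\tau_{i\to j}\sigma_j+K_{j\to i}\tau_{j\to i}\sigma_i)\Bigr],\nonumber\\
\Xi(\zeta,t)&=\Av\sum_{A\subset F}(-1)^{|F\setminus A|}\log Y_A ,
\end{align}
where the product runs over the spins equal to $-1$, and $\Av$ averages over the permutations and sign changes of every triple.
Then $w(F)=\E[\Xi(\zeta,1)]$.
The function $\Xi$ has two cancellation properties.

(P1) \emph{$\Xi$ is even in $t$ and vanishes to order $t^{2|F|}$ at $t=0$.}
Indeed, it vanishes when any one triple is zero, and it is even in each triple.

(P2) \emph{$\Xi=0$ if $\zeta_i=\zeta_{i\to j}=0$ for some bond $ij\in F$.}
In this case $\sigma_i=\tau_{i\to j}=1$.
Keeping the bond puts the field $tK_{ij}$ on $\sigma_j$, and cutting it puts the field $tK_{i\to j}$ on $\sigma_j$.
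These contributions cancel under $\Av$.
The spin $\tau_{j\to i}$ decouples and gives a term depending on this bond only.

Let $\kappa$ be the sum of the absolute values of the $3|F|$ couplings, and put $\chi_\alpha=\min\{1,e^{2\kappa}\zeta_\alpha\}$.
For a loop, let $\Xi^\infty$ denote $\Xi(\zeta,1)$ with all $\zeta_{i\to j}$ set to zero.
This amounts to replacing each $u_{i\to j}$ on the loop by $K_{i\to j}$.

\begin{lemma}\label{size}
For $1\le m\le2|F|$,
\begin{equation}
|w(F)|\le C\varepsilon(m,n(F)).\label{sizeF}
\end{equation}
For a loop of length $g$, let $\Xi_{2g}$ be the Taylor coefficient of $t^{2g}$ in $\Xi$. Then
\begin{gather}
|w_g-\E[\Xi_{2g}]|\le C\varepsilon(2g+2,g),\label{sizeT}\\
|w_g-\E[\Xi^\infty]|\le C\varepsilon(1,g+1),\qquad|\Xi^\infty|\le C\kappa\prod_i\chi_i .\label{sizeH}
\end{gather}
\end{lemma}
\begin{proof}
Let $\Theta$ be $\Xi$, possibly with some $\zeta_\alpha$ set to zero, or a difference of two such functions.
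Suppose that there are disjoint groups of labels $B_1,\dots,B_n$ such that $\Theta$ vanishes whenever all variables of one group vanish.
We claim that, for $m\ge1$ and $0\le t\le1$,
\begin{equation}
|\partial_t^m\Theta|\le C\kappa^m\prod_{k=1}^n\sum_{\alpha\in B_k}\chi_\alpha .\label{master}
\end{equation}
A group containing a label with $\chi_\alpha=1$ may be ignored, since its factor is at least $1$.
Let $U$ be the union of the other groups.
For $\alpha\in U$, use $\chi_\alpha=e^{2\kappa}\zeta_\alpha\in[0,1)$ as the variable, and write
\[
Y_A=\sum_{S\subset U}Y_{A,S}\prod_{\alpha\in S}\chi_\alpha .
\]
Reversing any set of spins changes the exponent in $Y_A$ by at most $2\kappa$.
Hence $0\le Y_{A,S}\le Y_{A,\emptyset}\le Y_A$.
We also have $|\partial_t^mY_{A,S}|\le\kappa^mY_{A,S}$.
By the chain rule, each mixed derivative of $\log Y_A$ of order $m$ in $t$ and of bounded order in the $\chi_\alpha$ is at most $C\kappa^m$ in absolute value.
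Now multiply the variables of each remaining group by a parameter in $[0,1]$, and apply the fundamental theorem of calculus in each parameter.
This proves Eq.~(\ref{master}).

Each $b_i$ and each $y_{i\to j}$ is its own copy of $h$ plus a term bounded by a sum of at most $z$ copies of $|K|$.
Averaging first over the copies of $h$, we see that the right-hand side of Eq.~(\ref{master}) has expectation at most $C\varepsilon(m,n)$.

For each site $i$ of $F$, choose a bond $ij\in F$ and take the group $\{i,\,i\to j\}$.
By (P1), (P2), and Taylor's formula in $t$, we obtain Eqs.~(\ref{sizeF}) and (\ref{sizeT}) and the second bound in Eq.~(\ref{sizeH}).

For the first bound in Eq.~(\ref{sizeH}), set the $2g$ variables $\zeta_{i\to j}$ to zero one at a time.
The difference produced by $\zeta_{i\to j}$ vanishes when $\zeta_{i\to j}=0$.
We may thus add the group $\{i\to j\}$, provided that we use the other bond of the loop at $i$ in the group of the site $i$.
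This gives $g+1$ disjoint groups, and Eq.~(\ref{master}) with $m=1$ applies.
\end{proof}

\subsubsection{Distant bonds}

Fix a bond $e=ij$ and put $\ell=3g+2$.
Let $D$ be the set of sites at distance at most $\ell-1$ from $\{i,j\}$, and let $E_e$ be the set of bonds with an end in $D$.
For $e\notin A$, put $\Delta_e(A)=\Phi(A\cup\{e\})-\Phi(A)$.

We use the disagreement percolation theorem of van den Berg and Maes~\cite{BM} in the following form.
Consider a Markov field on a finite set $D$.
Suppose that the conditional distributions of $\sigma_k$, given any two configurations of its neighbors, differ by at most $p_k$ in total variation.
Then the marginals on a subset of $D$ under any two boundary conditions differ by at most the probability that independent site percolation with parameters $p_k$ connects this subset to the boundary.

\begin{lemma}\label{local}
For $1\le m\le2g+2$,
\[
|\Delta_e(A)-\Delta_e(A\cap E_e)|\le C\varepsilon(m,g+1).
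\]
\end{lemma}
\begin{proof}
Interpolate linearly, with a parameter $r\in[0,1]$, between the cut and kept terms of $e$. Then
\[
\log Z_{A\cup\{e\}}-\log Z_A=\int_0^1\langle K_{ij}\sigma_i\sigma_j-u_{i\to j}\sigma_j-u_{j\to i}\sigma_i\rangle_r\,dr .
\]
The observable is bounded by $|K_{ij}|+|K_{i\to j}|+|K_{j\to i}|$.
For each $r$, the Gibbs measures for $A$ and for $A\cap E_e$ have the same conditional distributions in $D$ given the spins outside $D$.

Given its neighbors, the spin $\sigma_k$ feels a field within $\kappa_k$ of $h_k$, where $\kappa_k=\sum_{l:\,kl\in E}(|K_{kl}|+|K_{l\to k}|)$.
We may therefore take
\[
p_k=\tfrac12\bigl[\tanh(|h_k|+\kappa_k)-\tanh(|h_k|-\kappa_k)\bigr]\le\min\{\kappa_k,\,1,\,e^{2\kappa_k-2|h_k|}\}.
\]
An open connection from $\{i,j\}$ to the boundary contains an open self-avoiding path of $\ell$ sites of $D$ starting at $i$ or $j$.
There are at most $2z^{\ell-1}$ such paths.
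On each path, use $p_k\le\kappa_k$ at $m-1$ sites, $p_k\le\min\{1,e^{2\kappa_k-2|h_k|}\}$ at $g+1$ other sites, and $p_k\le1$ elsewhere.
Multiplying by the bound on the observable and averaging proves the lemma.
\end{proof}

Now pass from $\emptyset$ to $E$ by adding the bonds one at a time.
At each step, replace $\Delta_e(A)$ by
\[
\Delta_e(A\cap E_e)=\sum_{F\subset A\cap E_e}w(F\cup\{e\}).
\]
This sum has a bounded number of terms.
Each loop of length $g$ appears exactly once, at the step that adds its last bond.
Every other nonzero term comes from a closed set with at least $g+1$ sites and at least $g+1$ bonds.
Lemmas \ref{leaf}--\ref{local} therefore give
\begin{equation}
\bigl|\beta(f_G-\fRS)+\nu w_g\bigr|\le C\varepsilon(m,g+1),\qquad1\le m\le2g+2 .\label{reduction}
\end{equation}

\subsection{Proof of Theorem 3: the weight of a loop}

We number the sites of the loop $0,\dots,g-1$.

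\subsubsection{High temperature}

Since $e^{-2|h|}\le\sech^2h$, we have $\omega(r)\le e^{2r}S_1$.
For $\beta\le1$, this gives
\[
\varepsilon(2g+2,g+1)\le\varepsilon(2g+2,g)\le C\beta^{2g+2}S_1^{\,g}.
\]
Appendix A shows that
\begin{equation}
\E[\Xi_{2g}]=-(\beta^2\E[J^2])^g\bigl[\Psi_g+O(\beta^2S_1^{\,g})\bigr].\label{coef}
\end{equation}
Together with Eqs.~(\ref{sizeT}) and (\ref{reduction}), this proves part (i).

\subsubsection{Wide random field}

The density of $h$ is at most $\|\rho\|_\infty/(\beta\Gamma)$, so $\omega(r)\le(2r+1)\|\rho\|_\infty/(\beta\Gamma)$.
For $\beta\ge\beta_1$, it follows that $\varepsilon(1,g+1)\le C\beta\Gamma^{-g-1}$.

Write $b_i=\beta x_i$, and let $W(x)$ be the average of $\Xi^\infty/\beta$ over the couplings of the loop.
Equations (\ref{sizeH}) and (\ref{reduction}) give
\[
f_G-\fRS=-\nu\,\E[W(x)]+O(\Gamma^{-g-1}).
\]
The ratio $\kappa'=\kappa/\beta$ does not depend on $\beta$, and Eq.~(\ref{sizeH}) yields
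\[
|W(x)|\le C\,\E\Bigl[\kappa'\prod_i\min\{1,e^{-2\beta_1(|x_i|-\kappa')}\}\Bigr].
\]
The right-hand side is integrable over $\mathbb{R}^g$ and independent of $\beta$.

The $x_i$ are independent, with density $\Gamma^{-1}\E[\rho((x-\xi)/\Gamma)]$, where $|\xi|$ is bounded by a sum of $z-2$ copies of $|J|$.
After multiplication by $\Gamma$, this density is bounded and tends to $\rho(0)$, locally uniformly in $x$ and uniformly in $\beta$.
Thus, uniformly in $\beta\ge\beta_1$,
\begin{equation}
\Gamma^g\,\E[W(x)]-\rho(0)^g\int_{\mathbb{R}^g}W(x)\,dx\to0 .\label{flat}
\end{equation}

We now compute this integral.
Let $Z_A^\infty$ be the partition function of the loop in the fields $\beta x_i$, with each cut bond replaced by $K_{i\to j}\sigma_j+K_{j\to i}\sigma_i$.
Then $\beta W=\sum_A(-1)^{g-|A|}\E[\log Z_A^\infty]$.
Summing over $\sigma_0$ last, write
\[
\log Z_A^\infty=a_A+\log2\cosh(\beta x_0+\phi_A),
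\]
where $a_A\pm\phi_A$ is the logarithm of the partition function with $\sigma_0=\pm1$ fixed and $x_0$ omitted.
A fixed spin acts on its neighbor in the same way as a cut bond, in distribution.
Hence $\E[a_A]$ does not depend on the states of the two bonds at site $0$, and it cancels in the alternating sum.

Next, consider
\[
\int_{-R}^R[\log\cosh(\beta x_0+\phi)-\log\cosh\beta x_0]\,dx_0
\]
as a function of $\phi$.
Its value and first derivative vanish at $\phi=0$.
Its second derivative lies in $[0,2/\beta]$ and tends to $2/\beta$ as $R\to\infty$.
Dominated convergence gives
\begin{equation}
\int_{\mathbb{R}}W\,dx_0=\beta^{-2}\sum_A(-1)^{g-|A|}\,\E[\phi_A^2].\label{phisum}
\end{equation}

Fix the states of the $g-2$ bonds not meeting site $0$.
Attach end spins $\eta,\eta'$ to sites $1$ and $g-1$ by independent couplings $K,K'$, and sum over $\sigma_1,\dots,\sigma_{g-1}$.
The logarithm of the result has the form
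\[
\text{const}+\mu\eta+\mu'\eta'+K_\eff\,\eta\eta' .
\]
Reversing $K$ reverses $\mu$ and $K_\eff$ and leaves $\mu'$ unchanged.
Reversing $K'$ reverses $\mu'$ and $K_\eff$ and leaves $\mu$ unchanged.
The three variables are therefore mutually orthogonal.

Let $\tilde K$ and $\tilde K'$ be further independent copies of $K$.
When both bonds at site $0$ are kept, only the first, only the second, or neither, $\phi_A$ is distributed respectively as
\[
\mu+\mu',\qquad\mu+K_\eff+\tilde K',\qquad\mu'+K_\eff+\tilde K,\qquad\tilde K+\tilde K'.
\]
The alternating sum of the four second moments is $-2\E[K_\eff^2]$.
If one of the other $g-2$ bonds is cut, then $K_\eff=0$.
Otherwise $K_\eff=\beta J_\eff$.
Equation (\ref{phisum}) thus becomes
\begin{equation}
\int_{\mathbb{R}}W\,dx_0=-2\,\E[J_\eff^2].\label{square}
\end{equation}
With Eq.~(\ref{flat}), this proves Eq.~(\ref{gap2}).

It remains to bound $I(\beta)$ from below.
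Choose $j>0$ such that $|J|\ge j$ with positive probability, and consider the event that this holds on all $g$ bonds.
At $x=0$, we then have
\[
|J_\eff|\ge j_\beta:=\beta^{-1}\artanh(\tanh^g\beta j).
\]
The function $j_\beta$ is positive and continuous and tends to $j$ as $\beta\to\infty$.
It is therefore bounded away from zero on $[\beta_1,\infty)$.
The derivative $\partial J_\eff/\partial x_k$ is one quarter of a signed sum of four conditional magnetizations, so its absolute value is at most $1$.
Hence $|J_\eff|\ge j_\beta/2$ on the cube $\max_k|x_k|\le j_\beta/(2g)$.
This completes the proof of part (ii).

\subsubsection{Strong uniform field}

Here $\omega(r)\le se^{2r}$, so $\varepsilon(1,g+1)\le C(\beta)s^{g+1}$.
In this subsection, $C(\beta)$ stands for quantities bounded by $C\,\E[e^{C\kappa_0}]$, which have the properties stated in part (iii).

By (P2), $\Xi^\infty$ vanishes when any $\zeta_i$ vanishes.
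Its derivatives of order $k\ge1$ in the $\zeta_i$ are bounded by $Ce^{2k\kappa}$ on $[0,1]^g$, because $Y_A\ge e^{-\kappa}$ and each derivative of $Y_A$ is at most $Ce^{\kappa}$.
Therefore,
\[
\Bigl|\Xi^\infty-\Lambda\prod_i\zeta_i\Bigr|\le Ce^{2(g+1)\kappa}\Bigl(\prod_i\zeta_i\Bigr)\sum_i\zeta_i,
\]
where $\Lambda$ is the Taylor coefficient of $\prod_i\zeta_i$ at $\zeta=0$.
Each $|b_i|$ differs from $\beta H$ by at most a sum of $z$ copies of $|K|$.
The right-hand side thus has expectation at most $C(\beta)s^{g+1}$, and Jensen's inequality gives $\E[\zeta_i]\ge se^{-2z\beta\E|J|}$.
The $\zeta_i$ are independent of each other and of $\Lambda$, so Eqs.~(\ref{sizeH}) and (\ref{reduction}) yield
\begin{equation}
\bigl|\beta(f_G-\fRS)+\nu\,\E[\zeta_0]^g\,\E[\Lambda]\bigr|\le C(\beta)s^{g+1}.\label{strong}
\end{equation}

To compute $\E[\Lambda]$, put $n_i=(1-\sigma_i)/2$.
Up to constant factors, kept and cut bonds have the weights
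\[
e^{-2K_{ij}(n_i+n_j)}\bigl[1+(e^{4K_{ij}}-1)n_in_j\bigr]
\qquad\text{and}\qquad
e^{-2K_{j\to i}n_i-2K_{i\to j}n_j}.
\]
By Mayer's formula~\cite{Ruelle}, the coefficient of $\prod_i\zeta_i$ in $\log Y_A$ is the product of all one-site factors, times the sum of $\prod_{ij\in B}(e^{4K_{ij}}-1)$ over the connected spanning subsets $B\subset A$.
Such a $B$ is either the whole loop or the loop minus one bond.

Put $A_1=\E[\cosh2K]$ and $A_2=\E[\cosh4K]$.
After averaging, a bond in $B$ contributes $1-A_2$, a kept bond outside $B$ contributes $A_2$, and a cut bond contributes $A_1^2$.
The alternating sum is therefore
\[
\E[\Lambda]=(1-A_2)^g+g(1-A_2)^{g-1}(A_2-A_1^2).
\]
Since $A_2=2\E[\cosh^22K]-1\ge2A_1^2-1$, we have $A_2-A_1^2\ge(A_2-1)/2$.
Also, $A_2-1\ge8\beta^2\E[J^2]$. Hence
\[
(-1)^{g-1}\E[\Lambda]\ge\Bigl(\frac g2-1\Bigr)(A_2-1)^g\ge\frac12\bigl(8\beta^2\E[J^2]\bigr)^g .
\]
Substituting this into Eq.~(\ref{strong}) proves part (iii).

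\subsection{Proof of Theorem 4}

Removing a bounded number of bonds or adding a boundary field changes $\E[\log Z]$ by $O(1)$.
Open the chain, and put on its first site an independent field $u_0$ with the fixed-point distribution.
Sum over $\sigma_1,\sigma_2,\dots$ in turn, using Eq.~(\ref{decimate}).
The $k$th step produces the factor $2\cosh(h_k+u_{k-1})\cosh K_k/\cosh u_k$, where $u_k=u(K_k,h_k+u_{k-1})$.
Every $u_k$ has the distribution of $u_0$, so the expected logarithm of each factor is given by Eq.~(\ref{chain}).
This proves the claim for the chain.

For the open ladder, let $\tau_k$ be the product of the two spins on rung $k$.
The rungs act as fields $\beta L_k$ on the $\tau_k$.
Summing over the first leg at fixed $\tau$ gives an overall factor $2$ and, for each $k$,
\[
2\cosh\bigl(K^{(1)}_k+K^{(2)}_k\tau_k\tau_{k+1}\bigr)
=\frac{2\cosh K^{(1)}_k\cosh K^{(2)}_k}{\cosh\bar K_k}\,e^{\bar K_k\tau_k\tau_{k+1}},
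\]
where $\tanh\bar K_k=\tanh K^{(1)}_k\tanh K^{(2)}_k$.
Applying the chain result with couplings $\bar K_k$ and fields $\beta L_k$ gives Eq.~(\ref{ladder}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions}

We have shown that the RS cavity bound of Ref.~\cite{OO} extends to the Edwards--Anderson model in every dimension, including all temperatures when the field is wide or strong.
In a wide field, the gap is bounded below uniformly as $\beta\to\infty$, so the strict inequality survives in the zero-temperature limit.
The formula is exact for the chain and the ladder, whereas on $\mathbb{Z}^d$ with $d\ge2$ it is not exact in any of the regimes of Theorem~\ref{th1}.

Theorem~\ref{th2} shows that the geometry of the lattice matters.
The cubic and triangular lattices have the same coordination number and hence the same cavity formula.
In a strong uniform field, their free energies lie on opposite sides of it.
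No argument that uses only the coordination number and the symmetry of the couplings can therefore prove the bound.

The origin of this effect is visible in Eq.~(\ref{Psi}).
The first term is the replicon contribution to the shift of a loop, whose coefficient $3/2$ appears in Refs.~\cite{LMR,LMPRR}.
It always favors the bound.
The other terms involve the longitudinal eigenvalue $\lambda$.
In a strong uniform field, $\lambda$ is negative and larger in absolute value than the replicon eigenvalue $S_2$, and this produces the factor $(-1)^g$.

Our proof needs a small parameter, namely $\beta$, $1/\Gamma$, or $e^{-2\beta H}$, and we have not optimized the thresholds or their dependence on $d$.
It gives no information on weak fields at low temperature, where a spin glass phase may occur.
Whether $\fRS\le f_G$ holds on $\mathbb{Z}^d$ for all fields and all temperatures remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
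\appendix
\section{Derivation of the high-temperature coefficient (\ref{coef})}

We use replicas only to organize a finite Taylor expansion, so no analytic continuation is involved.
Put $v=\beta^2\E[J^2]$, $q=\E[\tanh^2y]$, and $q_k=\E[\tanh^{2k}b_i]$.
For each coupling write $\theta=\tanh tK$, and put $m_{i\to j}=\tanh y_{i\to j}$.
Let $\langle\cdot\rangle_0$ be the product measure with fields $b_i$, and define
\[
\tilde Z_A=\Bigl\langle\prod_{ij\in A}(1+\theta_{ij}\sigma_i\sigma_j)(1+\theta'_{ij}m_{i\to j}m_{j\to i})
\prod_{ij\in F\setminus A}(1+\theta_{i\to j}m_{i\to j}\sigma_j)(1+\theta_{j\to i}m_{j\to i}\sigma_i)\Bigr\rangle_0 ,
\]
where $F$ is the loop and $\theta'_{ij}$ is an independent copy of $\theta_{ij}$.
The factors that distinguish $\tilde Z_A$ from $Y_A$ each depend on the state of at most one bond.
Thus $\E[\Xi_{2g}]$ is the coefficient of $t^{2g}$ in $\sum_A(-1)^{g-|A|}\E[\log\tilde Z_A]$.

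Since $\tilde Z_A=1$ at $t=0$, each Taylor coefficient of $\tilde Z_A^{\,n}$ is a polynomial in $n$.
Its derivative at $n=0$ is the corresponding coefficient of $\log\tilde Z_A$.
It is therefore enough to compute this polynomial for integers $n\ge4$.

Put $Q_i^{ab}=\sigma_i^a\sigma_i^b$ for replicas $a<b$.
After averaging over their own variables, a kept bond and a cut bond give, respectively,
\[
1+vt^2\sum_{a<b}(Q_i^{ab}Q_j^{ab}+q^2)+O(t^4),\qquad
1+vt^2q\sum_{a<b}(Q_i^{ab}+Q_j^{ab})+O(t^4).
\]
Their difference is $vt^2\sum_{a<b}(Q_i^{ab}-q)(Q_j^{ab}-q)+O(t^4)$.
The coefficient of $t^{2g}$ in $\sum_A(-1)^{g-|A|}\E[\tilde Z_A^{\,n}]$ is therefore $v^g\Tr M^g$, where
\[
M_{ab,cd}=\E\bigl[\langle(Q_i^{ab}-q)(Q_i^{cd}-q)\rangle_0\bigr].
\]
When the two pairs share two, one, or no replicas, this entry equals, respectively,
\[
M_2=1-2qq_1+q^2,\qquad M_1=q_1-2qq_1+q^2,\qquad M_0=q_2-2qq_1+q^2 .
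\]
The eigenvalues of such a matrix are those of de Almeida and Thouless~\cite{AT}:
\begin{align*}
&M_2+2(n-2)M_1+\tfrac12(n-2)(n-3)M_0&&\text{with multiplicity }1,\\
&M_2+(n-4)M_1-(n-3)M_0&&\text{with multiplicity }n-1,\\
&M_2-2M_1+M_0&&\text{with multiplicity }n(n-3)/2 .
\end{align*}

Put $\bar S_k=\E[\sech^{2k}b_i]$ and $\bar\lambda=3\bar S_2-2\bar S_1$.
At $n=0$, the first two eigenvalues equal $\bar\lambda$, and the third equals $\bar S_2$.
The $n$-derivatives of the first two differ there by
\[
M_1-\tfrac32M_0=\tfrac12\bigl[\bar S_1^2-\bar\lambda-(q-q_1)^2\bigr].
\]
Differentiating $v^g\Tr M^g$ at $n=0$, we obtain
\begin{equation}
\E[\Xi_{2g}]=v^g\Bigl\{\bar\lambda^g+\frac g2\bar\lambda^{g-1}\bigl[\bar S_1^2-\bar\lambda-(q-q_1)^2\bigr]-\frac32\bar S_2^{\,g}\Bigr\}.\label{exact}
\end{equation}

Finally, each of $b_i$ and $y$ has the form $h+\xi$, where $\xi$ is symmetric, independent of $h$, and bounded by a sum of at most $z$ copies of $|K|$.
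For $k=1,2$, the second derivative of $\sech^{2k}$ at $h+\xi$ is at most $Ce^{2|\xi|}\sech^2h$ in absolute value.
For $\beta\le1$, Taylor's formula then gives
\[
\bar S_k=S_k+O(\beta^2S_1),\qquad q-q_1=O(\beta^2S_1).
\]
Since $S_2\le S_1\le1$ and $|\lambda|\le2S_1$, inserting these estimates into Eq.~(\ref{exact}) proves Eq.~(\ref{coef}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
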